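\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[scale = .7]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{question}{Question}

\newcommand{\es}{\mathbb{S}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The circular chromatic number of the orthogonality graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonality graph $\OO$ has the lines through the origin in $\RR^3$ as its vertices, and two lines are adjacent when they are perpendicular. Its chromatic number is known to be four. DeVos, Ghebleh, Goddyn, Mohar, and Naserasr asked whether its circular chromatic number is also four. We prove that it is, although every finite subgraph has circular chromatic number less than four. We also show that finite subgraphs approach four at a polynomial rate, and that the lower bound of four holds on the two-dimensional sphere for every forbidden angle strictly between $0$ and $\pi$.
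\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph, finite or infinite, and let $r\geq 2$ be a real number. A \emph{circular $r$-coloring} of $G$ is a map from its vertices to the circle $\RR/r\ZZ$ which sends adjacent vertices to points at distance at least $1$ along the circle. The \emph{circular chromatic number} $\chi_c(G)$ is the infimum of all $r$ for which such a map exists. This parameter, introduced by Vince \cite{vince}, refines the chromatic number: we always have $\chi_c(G)\leq \chi(G)$ if $G$ has an edge, and $\chi(G)=\lceil \chi_c(G)\rceil$ if $G$ is also finite.

By a \emph{line} we always mean a line through the origin in $\RR^3$. The \emph{orthogonality graph} $\OO$ is the graph on the set of lines in which perpendicular lines are adjacent. It is classical that $\chi(\OO)=4$, and there is a circular 4-coloring of $\OO$ by longitude. Every non-vertical line is spanned by a unique vector
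\[
(\cos\varphi,\ \sin\varphi,\ z), \qquad z\geq 0,
\]
where we require $0\leq\varphi<\pi$ if $z=0$. Give this line the color $2\varphi/\pi\in\RR/4\ZZ$, and give the vertical line the color $3$. The neighbors of the vertical line have their colors in $[0,2)$. Two non-vertical lines are perpendicular exactly when
\begin{equation}\label{longitude}
\cos(\varphi-\varphi')=-zz',
\end{equation}
and then their longitudes are at least $\pi/2$ apart.

Almost every edge has room to spare in this coloring, so one may hope to do better. The following was asked by DeVos, Ghebleh, Goddyn, Mohar, and Naserasr \cite{opg}.

\begin{question}
Is $\chi_c(\OO)=4$?
\end{question}

The lower bound recorded with the question is $7/2$, and we know of no later improvement. Our main result answers the question, and shows that no single finite configuration could have done so.

\begin{theorem}\label{main}
We have $\chi_c(\OO)=4$, while $\chi_c(G)<4$ for every finite subgraph $G$ of $\OO$.
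\end{theorem}

The lower bound comes from a property of three planes. If three planes through the origin have no line in common, then the lines lying in these planes already contain an odd cycle of $\OO$. The length of this cycle can be controlled, which leads to a quantitative statement. Let $f(n)$ be the largest circular chromatic number of a subgraph of $\OO$ with at most $n$ vertices.

\begin{theorem}\label{rate}
There is a constant $C$ such that for all $n\geq 2$,
\[
4-C\left(\frac{\log^2 n}{n}\right)^{1/3}\ \leq\ f(n)\ \leq\ 4-\frac{4}{n+1}.
\]
\end{theorem}

Our last result concerns other angles. For $0<\alpha<\pi$, let $G_\alpha$ be the graph on the unit sphere $\es$ in which points at spherical distance $\alpha$ are adjacent. Up to scaling, these are the unit distance graphs of the spheres of radius greater than $1/2$.

\begin{theorem}\label{angles}
For every $0<\alpha<\pi$ we have $\chi_c(G_\alpha)\geq 4$.
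\end{theorem}

Equality holds for $\alpha=\pi/2$. It also holds for $\alpha>\arccos(-1/\sqrt3)$, where the central projections of the faces of a regular tetrahedron give a proper 4-coloring \cite{simmons}. None of our results assumes any regularity of the coloring.

Theorems \ref{main} and \ref{rate} are proved in Sections \ref{P1} and \ref{P2} by linear algebra. The angles other than $\pi/2$ need a different argument, which occupies Section \ref{P3}. Section \ref{C} contains a few further remarks.

\bigskip

{\bf {\em Remarks and historical notes.}}
That $\OO$ is not 3-colorable follows from the theorem of Kochen and Specker \cite{kochen}. The equality $\chi(\OO)=4$ can be found in the papers of Simmons \cite{simmons} and of Godsil and Zaks \cite{godsil}. Recently Ibiapina, Gomes, Pio, Belo, and Ferreira \cite{cap} proved the double cap conjecture, and deduced that the measurable fractional chromatic number of $\OO$ is $2+\sqrt2$. This is less than $7/2$, so the fractional lower bound for $\chi_c$ is of no help here.

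A standard way to prove $\chi_c\geq4$ is topological. Youngs \cite{youngs} showed that non-bipartite quadrangulations of the projective plane are 4-chromatic, and circular versions of this fact are due to DeVos, Goddyn, Mohar, Vertigan, and Zhu \cite{flow} and, in greater generality, to Simonyi and Tardos \cite{st}. These arguments depend on cycles of length four. The graph $\OO$ has none, since two distinct lines have exactly one common perpendicular. For the unit distance graph of the plane, the bound $\chi_c\geq 4$ was proved by DeVos, Ebrahimi, Ghebleh, Goddyn, Mohar, and Naserasr \cite{plane}.

Simmons \cite{simmons} proved $\chi(G_\alpha)\geq4$ for $\alpha\leq 2\pi/3$ and conjectured it for all $\alpha$. The conjecture was proved by Cherkashin and Voronov \cite{cv1}, and Theorem \ref{angles} strengthens their result. Section \ref{P3} uses their idea of perturbing a flexible finite configuration until it becomes attached to a dense set of points of known color. They applied it to odd cycles in \cite{cv1}, and to generalized Mycielski graphs without the apex in their work on higher dimensions \cite{cv2}. The grids of Section \ref{P3} are graphs of the latter kind, and we claim no novelty for this scheme, although we prove all that we need of it. It breaks down at $\alpha=\pi/2$, and the proofs of Theorems \ref{main} and \ref{rate} use neither density nor perturbation.

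\section{Proof of Theorem \ref{main}}\label{P1}

The coloring by longitude shows that $\chi_c(\OO)\leq 4$. If $G$ is a finite subgraph, rotate it so that none of its lines is horizontal or vertical. Then the right hand side of \eqref{longitude} is negative for every edge. Hence there is a $\gamma\in(\pi/2,\pi]$ such that adjacent vertices of $G$ have longitudes at least $\gamma$ apart, and $\varphi/\gamma$ is a circular coloring with $r=2\pi/\gamma<4$.

It remains to show that $\OO$ has no circular $r$-coloring with $r<4$.

\subsection{Narrow sets}
Consider a circular $r$-coloring of an arbitrary graph, where $2\leq r<4$. Call a set $D$ of vertices \emph{narrow} if its colors lie in a closed arc of length less than $4-r$. By cutting the circle into short arcs, we can partition the vertices into finitely many narrow sets. Let $N(D)$ be the set of vertices which have at least one neighbor in $D$.

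\begin{obs}\label{narrow}
If $D$ is narrow, then the colors of $N(D)$ lie in a closed arc of length less than $2$. In particular, $N(D)$ induces a bipartite graph.
\end{obs}

\begin{proof}
We may assume that the colors of $D$ lie in $[0,\varepsilon]$, where $\varepsilon<4-r$. Then the colors of $N(D)$ lie in the arc $[1,r-1+\varepsilon]$, whose length is $r-2+\varepsilon<2$. Each half of this arc is shorter than $1$, so the vertices with colors in it form an independent set.
\end{proof}

\subsection{Walks from cross products}
For a unit vector $p$, let $C_p$ be the linear map $x\mapsto p\times x$. Note that $-C_p^2$ is the orthogonal projection onto the plane $p^\perp$.

\begin{obs}\label{walk}
Let $p_1,\dots,p_m$ be unit vectors. If $C_{p_m}\cdots C_{p_1}$ has a non-zero real eigenvalue, then $\OO$ has a closed walk of length $m$, each vertex of which lies in one of the planes $p_i^\perp$.
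\end{obs}

\begin{proof}
Let $x_0$ be a real eigenvector for this eigenvalue, and put $x_i=p_i\times x_{i-1}$. Then $x_m$ is a non-zero multiple of $x_0$, so no $x_i$ vanishes. Since $x_i$ is perpendicular to both $x_{i-1}$ and $p_i$, the lines spanned by the $x_i$ form the required walk.
\end{proof}

We therefore look for a product of odd length with a non-zero real eigenvalue. For linearly independent unit vectors $p,q,w$, put
\[
u=\frac{p\times q}{|p\times q|},\qquad v=\frac{p\times w}{|p\times w|},\qquad \tau(p,q,w)=(u\cdot v)\det(p,u,v).
\]
The unit vectors $u$ and $v$ lie in $p^\perp$ and are not parallel. If $\omega$ is the angle between them, then $|\tau|=|\cos\omega\sin\omega|\leq 1/2$, and $\tau=0$ only when $u\cdot v=0$.

\begin{obs}\label{base}
If no two of the linearly independent unit vectors $p,q,w$ are perpendicular, then $\tau(p,q,w)\neq0$ or $\tau(q,p,w)\neq 0$.
\end{obs}

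\begin{proof}
We have $(p\times q)\cdot(p\times w)=q\cdot w-(p\cdot q)(p\cdot w)$. If both numbers vanish, then $q\cdot w=(p\cdot q)(p\cdot w)$ and $p\cdot w=(p\cdot q)(q\cdot w)$. This gives $q\cdot w=(p\cdot q)^2(q\cdot w)$, which is impossible because $q\cdot w\neq0$ and $|p\cdot q|<1$.
\end{proof}

The next claim is the main step. The idea is that projecting back and forth between two planes draws a vector towards their common line, and costs an even number of cross products.

\begin{claim}\label{length}
Suppose $\tau=\tau(p,q,w)\neq0$, and let $s,t$ be positive integers such that
\[
a:=(p\cdot q)^{2s}\leq|\tau|/8 \qquad\text{and}\qquad b:=(p\cdot w)^{2t}\leq|\tau|/8.
\]
Then $\OO$ has a closed walk of length $4s+4t+1$ whose vertices lie in $p^\perp\cup q^\perp\cup w^\perp$.
\end{claim}

\begin{proof}
The maps $C_p$, $C_p^2C_q^2$, and $C_p^2C_w^2$ send the plane $p^\perp$ into itself. Denote their restrictions to this plane by $J$, $A$, and $B$. The map $J$ is a rotation by $\pi/2$. The map $A$ projects onto $q^\perp$ and then back onto $p^\perp$. It fixes $u$, and it multiplies the vector $q-(p\cdot q)p$, which is perpendicular to $u$, by $(p\cdot q)^2$. The map $B$ is described in the same way, so on $p^\perp$ we have
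\[
A^s=aI+(1-a)uu^T,\qquad B^t=bI+(1-b)vv^T.
\]
Let $M=JA^sB^t$. The maps $J$, $Juu^T$, and $Jvv^T$ have trace zero, while
\[
\tr(Juu^Tvv^T)=(u\cdot v)\bigl(v\cdot(p\times u)\bigr)=\tau.
\]
Consequently,
\[
\tr M=(1-a)(1-b)\tau,\qquad \det M=ab.
\]
Since $a,b\leq|\tau|/8\leq 1/16$, we get $|\tr M|>|\tau|/2>2\sqrt{\det M}$. Thus $M$ has two distinct real eigenvalues, and one of them is non-zero. It is also an eigenvalue of
\[
C_p\,(C_p^2C_q^2)^s\,(C_p^2C_w^2)^t,
\]
which is a product of $4s+4t+1$ factors. Now apply Observation \ref{walk}.
\end{proof}

\begin{lemma}\label{three}
If a set $D$ contains three non-coplanar lines, then $N(D)$ contains an odd cycle of $\OO$.
\end{lemma}

\begin{proof}
Let the three lines be spanned by unit vectors $p,q,w$. If two of them are perpendicular, say $p$ and $q$, then $p$, $q$, and $p\times q$ span the vertices of a triangle in $N(D)$. Otherwise we may assume $\tau(p,q,w)\neq0$, by Observation \ref{base}. As $|p\cdot q|$ and $|p\cdot w|$ are less than $1$, Claim \ref{length} applies for large $s$ and $t$. It gives a closed walk of odd length in $N(D)$, and hence an odd cycle.
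\end{proof}

To finish the proof of Theorem \ref{main}, suppose that $\OO$ has a circular $r$-coloring with $r<4$, and partition its vertices into finitely many narrow sets. No three of the lines spanned by the vectors $(1,i,i^2)$, $i\in\ZZ$, are coplanar, and three of them belong to the same narrow set $D$. By Observation \ref{narrow} the set $N(D)$ induces a bipartite graph, which contradicts Lemma \ref{three}. \qed

\section{Proof of Theorem \ref{rate}}\label{P2}

For the upper bound we use the fact that the circular chromatic number of a graph with at most $n$ vertices and at least one edge is a fraction $a/b$ with $a\leq n$ \cite{bh, vince}. For a subgraph of $\OO$ we have $a/b<4$ by Theorem \ref{main}. Hence $4b\geq a+1$, and $a/b\leq 4a/(a+1)\leq 4n/(n+1)$.

The lower bound follows from the next lemma, by taking $k$ as large as $n$ permits.

\begin{lemma}\label{finite}
For every integer $k\geq2$, the graph $\OO$ has a subgraph with $O(k^3\log^2k)$ vertices and circular chromatic number at least $4-1/k$.
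\end{lemma}

We need a well spread set of lines with no three coplanar, and we use the modular parabola familiar from Erd{\H o}s's construction for the no-three-in-line problem. Choose a prime $P$ with $8k<P<16k$. For $0\leq i<P$, let $y_i=(i,\ i^2\bmod P)\in\{0,\dots,P-1\}^2$, and put
\[
a_i=(P,y_i)\in\ZZ^3,\qquad p_i=a_i/|a_i|,\qquad \sigma_{ij}=1-(p_i\cdot p_j)^2.
\]
For distinct $i,j,l$, the integer $\det(a_i,a_j,a_l)/P$ is congruent modulo $P$ to a non-zero Vandermonde determinant. So any three of the $p_i$ are linearly independent. No two of them are perpendicular, since all their inner products are positive.

\begin{obs}\label{spread}
We have $\sum_{i<j}1/\sigma_{ij}=O(P^2\log P)$.
\end{obs}

\begin{proof}
Since $|a_i|^2\leq 3P^2$ and $|a_i\times a_j|\geq P|y_i-y_j|$, we have $\sigma_{ij}\geq|y_i-y_j|^2/(9P^2)$. If $y_j-y_i=(h,g)$ with $i<j$, then $0<h<P$ and $g\equiv h(2i+h)\pmod P$, so $(h,g)$ determines $i$ and $j$. The sum is therefore at most
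\[
9P^2\sum_{0<h<P}\ \sum_{|g|<P}\frac1{h^2+g^2}=O(P^2\log P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
By Observation \ref{base}, any three distinct indices can be named $i,j,l$ so that $\tau=\tau(p_i,p_j,p_l)\neq0$. Then
\[
|\tau|=\frac{|(a_i\times a_j)\cdot(a_i\times a_l)|\ |a_i|\ |\det(a_i,a_j,a_l)|}{|a_i\times a_j|^2\,|a_i\times a_l|^2}\ \geq\ \frac1{81P^8},
\]
because the first and last factors in the numerator are non-zero integers. Put $L=\log(648P^8)$. As $(1-\sigma)^s\leq e^{-\sigma s}$, the hypothesis of Claim \ref{length} holds with $s=\lceil L/\sigma_{ij}\rceil$ and $t=\lceil L/\sigma_{il}\rceil$. We obtain a closed walk in $p_i^\perp\cup p_j^\perp\cup p_l^\perp$ of odd length at most $9L(1/\sigma_{ij}+1/\sigma_{il})$.

Let $G$ be the subgraph of $\OO$ induced by the lines spanned by the $p_i$, together with one such walk for each triple of indices. Every pair of indices lies in fewer than $P$ triples, so by Observation \ref{spread} the number of vertices of $G$ is at most
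\[
P+9LP\sum_{i<j}\frac1{\sigma_{ij}}=O(k^3\log^2k).
\]
Suppose that $G$ has a circular $r$-coloring with $r\leq4-1/k$. Cut the circle into $4k$ arcs of length $r/(4k)<1/k\leq 4-r$. Since $P>8k$, three of the $p_i$ span lines whose colors lie in the same arc. These lines form a narrow set whose neighborhood in $G$ contains a closed walk of odd length, contrary to Observation \ref{narrow}.
\end{proof}

\section{Proof of Theorem \ref{angles}}\label{P3}

Choosing a unit vector on every line embeds $\OO$ in $G_{\pi/2}$, so Theorem \ref{main} covers the case $\alpha=\pi/2$. From now on we assume $\alpha\neq\pi/2$.

Let $m\geq3$ be odd and let $k\geq1$. A \emph{grid} is a family of points $x_{i,j}\in\es$, not necessarily distinct, indexed by $0\leq i\leq k$ and $j\in\ZZ/2m\ZZ$ with $i+j$ even, such that
\[
x_{i,j}\cdot x_{i+1,j\pm1}=\cos\alpha\quad(0\leq i<k),\qquad\quad x_{0,j}=x_{1,j+m}.
\]
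The $m$ points with first index $i$ form \emph{level $i$}, and level $k$ is the \emph{rim}. For $0\leq i<k$, let $Z_i$ be the closed walk of length $2m$ in $G_\alpha$ which zigzags between levels $i$ and $i+1$ in the direction of increasing $j$. The condition $x_{0,j}=x_{1,j+m}$ says that $Z_0$ goes twice around a closed walk of length $m$. We call this walk the \emph{core}. Its vertices are the points of level $1$.

\begin{lemma}\label{rim}
In a circular $r$-coloring of $G_\alpha$ with $r<4$, the colors of the rim of a grid do not lie in an arc of length less than $2$.
\end{lemma}

\begin{lemma}\label{attach}
If $D\subset\es$ is dense in some open cap, then there is a grid whose rim is contained in $N(D)$.
\end{lemma}

These two lemmas imply the theorem. Given a circular $r$-coloring with $r<4$, partition $\es$ into finitely many narrow sets. A finite union of nowhere dense sets is nowhere dense, so one of them, say $D$, is dense in an open cap. By Observation \ref{narrow}, the grid provided by Lemma \ref{attach} violates Lemma \ref{rim}.

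\subsection{Winding numbers}
The first lemma is proved by the usual argument for quadrangulations, as in \cite{flow, youngs}.

\begin{proof}[Proof of Lemma \ref{rim}]
Let $c$ be the coloring. For adjacent $x$ and $y$, let $\delta(x,y)$ be the real number with
\[
c(y)-c(x)\equiv r/2+\delta(x,y)\pmod r,\qquad |\delta(x,y)|\leq r/2-1.
\]
The \emph{weight} of a walk is the sum of $\delta$ over its steps. The core is closed and has odd length, so its weight is congruent to $r/2$ modulo $r$. Hence $Z_0$ has non-zero weight.

The weight of a walk of length two from $x$ to $y$ is congruent to $c(y)-c(x)$ and has absolute value at most $r-2$. Since $2(r-2)<r$, it depends only on $x$ and $y$. Both $Z_{i-1}$ and $Z_i$ split into walks of length two between consecutive points of level $i$, so they have the same weight. Thus $Z_{k-1}$ has non-zero weight.

Now suppose that the colors of the rim have representatives $\tilde c(x)$ in a real interval of length less than $2$. For consecutive rim points $x,y$, the weight of a walk of length two from $x$ to $y$ differs from $\tilde c(y)-\tilde c(x)$ by a multiple of $r$, and by less than $(r-2)+2$. So the two numbers are equal. Summing around the rim shows that $Z_{k-1}$ has weight zero, a contradiction.
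\end{proof}

\subsection{A symmetric grid}
We turn to Lemma \ref{attach}. Let $D$ be dense in the open cap $U$ of radius $\varepsilon$ around the north pole. We first construct a grid whose rim lies in $N(U)$.

For large odd $m$, put $\eta=\pi/m$ and $\kappa=\sin\eta/\sin\alpha<1/2$, and let
\[
F(\theta)=\int_0^\theta\frac{dt}{\sqrt{1-\kappa^2\sin^2t}}.
\]
This is an odd increasing bijection of $\RR$, with $1\leq F'\leq 2$ and $F(\theta+\pi)=F(\theta)+F(\pi)$. The classical addition theorem for elliptic integrals \cite[Chapter XXII]{ww} states that if $F(\theta')-F(\theta)=F(\alpha)$, then
\begin{equation}\label{addition}
\cos\alpha=\cos\theta\cos\theta'+\sin\theta\sin\theta'\sqrt{1-\kappa^2\sin^2\alpha}.
\end{equation}
In our case the square root is $\cos\eta$. For $i\in\ZZ$, define $\theta_i$ by $F(\theta_i)=(i-\frac12)F(\alpha)$, and for $i+j$ even put
\[
x_{i,j}=(\sin\theta_i\cos j\eta,\ \sin\theta_i\sin j\eta,\ \cos\theta_i).
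\]
By \eqref{addition} we have $x_{i,j}\cdot x_{i+1,j\pm1}=\cos\alpha$, and $\theta_0=-\theta_1$ gives $x_{0,j}=x_{1,j+m}$. So the levels $0,\dots,k$ form a grid for every $k\geq 1$.

\begin{claim}\label{pole}
There are $m$ and $i\geq2$ such that $\theta_i$ is at distance less than $\varepsilon$ from $\pi\ZZ$.
\end{claim}

\begin{proof}
Expanding the integrand in powers of $\kappa$ gives
\[
\rho:=\frac{F(\alpha)}{F(\pi)}=\frac\alpha\pi-\frac{\sin2\alpha}{8\pi}\,\kappa^2+O(\kappa^4).
\]
Since $\alpha\neq\pi/2$, the number $\rho\in(0,1)$ takes infinitely many values as $m$ grows. Fix $Q>2\pi/\varepsilon$, and choose $m$ so that $\rho$ is not a fraction with denominator at most $Q$. Modulo $1$, the numbers $(i-\frac12)\rho$ with $i\geq2$ are then either dense or form a coset of a cyclic group of order greater than $Q$. One of them is within $1/Q$ of an integer $l$, and for this $i$ we get
\[
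|\theta_i-l\pi|\leq|F(\theta_i)-lF(\pi)|\leq F(\pi)/Q<\varepsilon.\qedhere
\]
\end{proof}

Fix this $m$, and let $k+1$ be the least index $i\geq2$ as in the claim. Then $\sin\theta_i\neq0$ for $2\leq i\leq k$. The same holds for $i=0,1$, since otherwise the adjacent points of the core would coincide. Level $k+1$ lies in $U$ or in $-U$. Replacing every $x_{i,j}$ by its antipode if necessary, we may assume that it lies in $U$. The rim of the grid with levels $0,\dots,k$ then lies in $N(U)$.

\begin{obs}\label{independent}
Let $0\leq i\leq k$ and let $i+j$ be odd. Then $x_{i,j-1}$ and $x_{i,j+1}$, together with either one of $x_{i-1,j}$ and $x_{i+1,j}$, form a basis of $\RR^3$.
\end{obs}

\begin{proof}
The first two vectors span a plane, because $\sin\theta_i\neq0$ and $0<2\eta<\pi$. The unit vectors $x_{i-1,j}$ and $x_{i+1,j}$ have the same orthogonal projection onto this plane. They are distinct, since $0<2F(\alpha)<2F(\pi)$ implies $0<\theta_{i+1}-\theta_{i-1}<2\pi$. Hence neither lies in the plane.
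\end{proof}

\subsection{Perturbing the grid}
The $m$ equations which say that consecutive points of the core are adjacent have independent differentials on $(\es)^m$. Indeed, a non-trivial relation among them would make some point of the core coplanar with its two neighbors and the origin, contrary to Observation \ref{independent} with $i=0$. So the closed walks of length $m$ near the core form a smooth manifold $Y$ of dimension $m$. Let $T$ be its tangent space at the core.

Each point of level $i+1$ is an intersection point of two circles of radius $\alpha$ around points of level $i$, and this intersection is transversal by Observation \ref{independent}. After shrinking $Y$, every $y\in Y$ is therefore the core of a unique grid near the symmetric one, and this grid depends smoothly on $y$. Let $z_1(y),\dots,z_m(y)$ be its rim points in cyclic order, and write $z_j$ for their positions in the symmetric grid. For $p\in\RR^3$ define a linear functional on $T$ by
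\[
\lambda_{j,p}(\xi)=dz_j(\xi)\cdot p,
\]
and let $W_j=\{\lambda_{j,p}:p\in\RR^3\}$.

\begin{claim}\label{hall}
For every $I\subset\{1,\dots,m\}$ we have $\dim\sum_{j\in I}W_j\geq|I|$.
\end{claim}

\begin{proof}
Suppose that $\xi\in T$ gives velocity zero to all points of level $i$, where $2\leq i\leq k$. Then the velocity of a point of level $i-1$ is perpendicular to the point itself and to its two neighbors in level $i$, so it vanishes by Observation \ref{independent}. By induction, if $\xi$ fixes the rim then it fixes the core, that is, $\xi=0$. Hence $W_1+\dots+W_m$ has dimension $m$.

Write $R(I)=\dim\sum_{j\in I}W_j$ and $d_j=R(\{1,\dots,j\})-R(\{1,\dots,j-1\})$. Then $\sum_j d_j=m$. Adding the spaces $W_j$, $j\in I$, in increasing order shows that $R(I)\geq\sum_{j\in I}d_j$. The rotation by $2\eta$ about the vertical axis preserves the symmetric grid and shifts its rim by one place, so $R(I)$ does not change when $I$ is shifted cyclically. Averaging the last inequality over the $m$ shifts of $I$ gives $R(I)\geq|I|$.
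\end{proof}

\begin{proof}[Proof of Lemma \ref{attach}]
The circle of radius $\alpha$ around $z_j$ meets $U$, so it has an open arc in $U$. On this arc choose two points which form a basis of $\RR^3$ together with $z_j$. Since $\lambda_{j,z_j}=0$, the two corresponding functionals span $W_j$.

Rado's theorem \cite{rado} says that $m$ finite sets of vectors have a linearly independent system of representatives if, for every $l$, the union of any $l$ of them spans a space of dimension at least $l$. By Claim \ref{hall}, we can thus select points $p_j\in U$ with $z_j\cdot p_j=\cos\alpha$ such that $\lambda_{1,p_1},\dots,\lambda_{m,p_m}$ are linearly independent. By the implicit function theorem, the system
\[
z_j(y)\cdot p_j'=\cos\alpha\qquad(1\leq j\leq m)
\]
has a solution $y\in Y$ whenever each $p_j'\in\es$ is sufficiently close to $p_j$. Since $D$ is dense in $U$, we may take all $p_j'$ in $D$. The grid with core $y$ then has its rim in $N(D)$.
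\end{proof}

\section{Final remarks}\label{C}

\subsection{Other target graphs}
Lemma \ref{three} also applies to homomorphisms other than circular colorings. Suppose that $\OO$ has a homomorphism to a finite or countable simple graph $H$. Among the uncountably many lines spanned by the vectors $(1,t,t^2)$, $t\in\RR$, three have the same image, and the neighborhood of this image contains an odd cycle. Thus $H$ contains an odd wheel, although every neighborhood in $\OO$ itself induces a matching.

The hypothesis of Lemma \ref{three} cannot be replaced by a condition on the number of lines. Let $D$ consist of the horizontal lines whose longitudes lie in an interval of length less than $\pi/2$. Apart from the vertical line, the lines in $N(D)$ are spanned by vectors $(\cos\varphi,\sin\varphi,z)$, with $z\in\RR$ and $\varphi$ in an interval of the same length. By \eqref{longitude}, adjacent lines of this form have $zz'<0$, and the lines with $z=0$ are adjacent only to the vertical line. So $N(D)$ induces a bipartite graph.

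\subsection{The rate of convergence}
The graph in Lemma \ref{finite} uses a separate odd walk for each triple of the chosen lines, which seems wasteful. We do not know which of the two bounds in Theorem \ref{rate} is closer to the truth.

\begin{question}
What is the order of magnitude of $4-f(n)$?
\end{question}

\end{document}
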